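\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rH}{\widetilde H}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\title{The Dancer--Perera theorem on critical groups\\
from two explicit homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dancer and Perera computed critical groups at the origin of
$I(u)=\int_\Omega|\nabla u|^p-a(u^+)^p-b(u^-)^p$ in the regions cut
out by the first curves of the \Fucik{} spectrum of the $p$-Laplacian.
We give a short proof of their theorem that uses no critical point
theory. The set $\{u\ne0:I(u)\le0\}$ is the union of two pieces, each
empty or contractible. Up to sign, the contractions are $u^+-tu^-$ and
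$\max\{(1-t)u^+,t\varphi\}$, where $\varphi$ is the first eigenfunction.
The argument also gives a formula for the higher critical groups, and
it extends to the fractional $p$-Laplacian.
\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain, with no
assumption on its boundary. Let $1<p<\infty$, $X=W^{1,p}_0(\Omega)$ and
$u^\pm=\max\{\pm u,0\}$. For $(a,b)\in\R^2$ put
\[
I(u)=I_{(a,b)}(u)=\int_\Omega|\nabla u|^p-a\,(u^+)^p-b\,(u^-)^p,
\qquad u\in X.
\]
The \Fucik{} spectrum $\Sigma_p$ is the set of $(a,b)$ for which $I$
has a nonzero critical point. The critical groups of $I$ at the origin
are the singular homology groups, with integer coefficients,
\[
C_q(I,0)=H_q\bigl(I^0,\,I^0\setminus\{0\}\bigr),
\qquad I^0=\{u\in X:I(u)\le0\}.
\]
By excision, intersecting both sets with a neighborhood of $0$ gives
the same groups. We use this definition for every $(a,b)$, including
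points of $\Sigma_p$.

Let $S=\{u\in X:\int_\Omega|u|^p=1\}$ and
$\lambda_1=\min_{u\in S}\int_\Omega|\nabla u|^p$. Let $\varphi\in S$ be
the positive first eigenfunction. We use only that $\varphi$ is a
nonnegative minimizer; one exists by Rellich's theorem, after taking
absolute values. For $s\ge0$ put
\begin{equation}\label{eq:c}
J_s(u)=\int_\Omega|\nabla u|^p-s\,(u^+)^p,\qquad
c(s)=\inf_{\gamma\in\Gamma}\ \max_{0\le t\le1}J_s(\gamma(t)),
\end{equation}
where $\Gamma$ is the set of continuous paths in $S$ from $\varphi$ to
$-\varphi$. Note that $c(s)\ge J_s(-\varphi)=\lambda_1$. The theorem
refers to the three curves
\begin{gather*}
\mathcal C_{11}=\{(a,b):\max\{a,b\}=\lambda_1\},\qquad
\mathcal C_{12}=\{(a,b):\min\{a,b\}=\lambda_1\},\\
\mathcal C_2=\{(s+c(s),c(s)):s\ge0\}\cup\{(c(s),s+c(s)):s\ge0\}.
\end{gather*}
The curve $\mathcal C_2$ was constructed in this way by Cuesta, de
Figueiredo and Gossez \cite{CFG}, who showed that it is the first
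nontrivial curve in $\Sigma_p$.

The curves are symmetric about the diagonal, and
\begin{equation}\label{eq:sym}
I_{(a,b)}(-u)=I_{(b,a)}(u).
\end{equation}
So it suffices to state the theorem for $s=a-b\ge0$. The line
$\{(s+t,t):t\in\R\}$ through $(a,b)$ meets each of $\mathcal C_{11}$,
$\mathcal C_{12}$, $\mathcal C_2$ exactly once, at $t=\lambda_1-s$,
$t=\lambda_1$ and $t=c(s)$ respectively. This turns the position of
$(a,b)$ relative to the curves into the inequalities below.

\begin{theorem}\label{thm:main}
Let $a\ge b$ and $s=a-b$.
\begin{enumerate}
\item[\rm(i)] \emph{(Below $\mathcal C_{11}$.)}
If $a<\lambda_1$, then $C_q(I,0)\cong\delta_{q0}\Z$.
\item[\rm(ii)] \emph{(Between $\mathcal C_{11}$ and $\mathcal C_{12}$.)}
If $b<\lambda_1\le a$, then $C_q(I,0)=0$ for all $q$.
\item[\rm(iii)] \emph{(Between $\mathcal C_{12}$ and $\mathcal C_2$.)}
If $\lambda_1\le b<c(s)$, then $C_q(I,0)\cong\delta_{q1}\Z$.
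\item[\rm(iv)] \emph{(Above $\mathcal C_2$.)}
If $b>c(s)$, then $C_0(I,0)=C_1(I,0)=0$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Dancer and Perera
\cite[Theorem~1.1]{DP}. They take strict inequalities in (ii) and
(iii), and they assume $(a,b)\notin\Sigma_p$ in (iv).

\subsection{Previous work}

For $p=2$, some of these groups had been computed by Dancer and by
Perera and Schechter; see the references in \cite{DP}. For general $p$,
the proof in \cite{DP} applies Morse theory to $J_s|_S$. It needs:
\begin{itemize}
\item the Palais--Smale condition for $J_s|_S$;
\item the classification of the critical points below the level $c(s)$;
\item the strict local minimality of $\pm\varphi$, with an energy gap
on small spheres;
\item a substitute for the second deformation lemma on the $C^1$
manifold $S$, proved with Ekeland's principle on a space of
deformations and a lemma of Ghoussoub \cite{Gh};
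\item for (iv), the existence of a critical point in every component of
an open sublevel set.
\end{itemize}
Several of these are quoted from \cite{CFG}. One can replace the fourth
item by a general second deformation lemma on metric spaces \cite{Co},
but this moves the work into the citation. I know of no earlier proof
of the whole theorem that avoids deformation theory.

Explicit paths have long been used to prove \emph{connectedness}
statements in this subject. The path $u^+-tu^-$, started at a critical
point, appears in \cite[Lemma~2.6]{DP}, and similar paths appear in
\cite{CFG}. Brasco and Franzina \cite{BF} and Brasco and Parini
\cite{BP} use the curves $((1-t)u^p+t\varphi^p)^{1/p}$ and ``hidden
convexity'' in their study of the second eigenvalue. For a different
homogeneous functional, Bobkov \cite[Lemma~6.2]{Bo} observes that the
positive or the negative part of an arbitrary function inherits the
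sign of the functional, and he then follows $u^+-tu^-$. Step~2 below
rests on the same observation. Step~1 is the standard cone argument,
also used in \cite{DP}.

\subsection{What is new}

The new point is Lemma~\ref{lem:key}: the two sets singled out by this
observation are empty or \emph{contractible}, for every $(a,b)$ and
whatever critical points they contain. This determines the homology in
all degrees in (i)--(iii), and it gives (iv) at the same time. The
contraction comes from the classical max--min identity for the
Dirichlet integral.

The proof, given in full in Section~\ref{sec:proof}, uses none of the
five items above. It does not use the Euler--Lagrange equation,
regularity theory, a maximum principle, hidden convexity, or the
simplicity or isolation of $\lambda_1$. It quotes no result of
\cite{DP} or \cite{CFG}. The curve $\mathcal C_2$ enters only through
its definition \eqref{eq:c}.

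Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}. It
contains two further consequences of the method,
Propositions~\ref{prop:susp} and~\ref{prop:frac}, which to my knowledge
are new for $p\ne2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the following textbook facts \cite[Chapter~1]{HKM}: if $u\in X$,
then $u^+\in X$, $\nabla u^+=\mathbf 1_{\{u>0\}}\nabla u$, and
$\nabla u=0$ a.e.\ on $\{u=0\}$. They imply that $u\mapsto u^+$ is
continuous on $X$. Indeed, if $u_j\to u$ in $X$, then
\[
\nabla u_j^+-\nabla u^+
=\mathbf 1_{\{u_j>0\}}(\nabla u_j-\nabla u)
+\bigl(\mathbf 1_{\{u_j>0\}}-\mathbf 1_{\{u>0\}}\bigr)\nabla u
\]
tends to $0$ in $L^p$, by dominated convergence along a.e.\ convergent
subsequences. Hence the pointwise maximum $u\vee v=v+(u-v)^+$ and
minimum $u\wedge v=u-(u-v)^+$ are continuous maps $X\times X\to X$.

In Steps 1--3, $a$ and $b$ are arbitrary real numbers.

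\subsection*{Step 1. The cone}

Let
\[
K=\{u\in X\setminus\{0\}:I(u)\le0\}.
\]
Since $I(tu)=t^pI(u)$ for $t\ge0$, the set $I^0=K\cup\{0\}$ is
star-shaped, hence contractible. The exact sequence of the pair
$(I^0,K)$ gives
\begin{equation}\label{eq:cone}
C_q(I,0)\cong\rH_{q-1}(K).
\end{equation}
Here $\rH_*$ is reduced homology, with the usual convention that
$\rH_{-1}$ is $\Z$ for the empty set and $0$ for a nonempty set.

\subsection*{Step 2. Two pieces}

Let
\[
K_+=\{u\in K:u^+\in K\},\qquad K_-=\{u\in K:-u^-\in K\}.
\]
Then
\begin{equation}\label{eq:cover}
K=K_+\cup K_-.
\end{equation}
Indeed, let $u\in K$. If $u\ge0$ then $u\in K_+$, and if $u\le0$ then
$u\in K_-$. Otherwise $u^+$ and $-u^-$ are both nonzero, and one of them
lies in $K$ because
\begin{equation}\label{eq:add}
I(u)=I(u^+)+I(-u^-).
\end{equation}

\subsection*{Step 3. Each piece is empty or contractible}

\begin{lemma}\label{lem:key}
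If $a<\lambda_1$, then $K_+$ is empty. If $a\ge\lambda_1$, then $K_+$
contains $\varphi$ and is contractible. The same statements hold with
$b$, $K_-$, $-\varphi$ in place of $a$, $K_+$, $\varphi$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym} it suffices to treat $K_+$. Put
$E(v)=\int_\Omega|\nabla v|^p-\lambda_1|v|^p$. Then $E\ge0$ on $X$,
$E(t\varphi)=0$ for all $t$, and
\begin{equation}\label{eq:IE}
I(v)=E(v)-(a-\lambda_1)\int_\Omega v^p\qquad\text{for }v\ge0.
\end{equation}
If $a<\lambda_1$, this shows that $K$ contains no nonnegative function,
so $K_+=\emptyset$.

Now let $a\ge\lambda_1$. At almost every point, the functions $v\vee w$
and $v\wedge w$, together with their gradients, agree with $v$ and $w$
in some order. Therefore
\begin{equation}\label{eq:lattice}
E(v\vee w)+E(v\wedge w)=E(v)+E(w).
\end{equation}
Taking $w=t\varphi$ and using $E\ge0$, we get
$E(v\vee t\varphi)\le E(v)$. Since also $v\vee t\varphi\ge v$,
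formula \eqref{eq:IE} yields
\begin{equation}\label{eq:max}
I(v\vee t\varphi)\le I(v)\qquad\text{for }v\ge0,\ t\ge0.
\end{equation}

For $u\in K_+$ and $t\in[0,1]$ define
\[
f_t(u)=u^+-t\,u^-,\qquad
g_t(u)=\bigl((1-t)\,u^+\bigr)\vee(t\varphi).
\]
Both are continuous in $(t,u)$. We check that both take values in $K_+$.

The positive part of $f_t(u)$ is $u^+\in K$. In particular
$f_t(u)\ne0$. By \eqref{eq:add},
\[
I(f_t(u))=I(u^+)+t^pI(-u^-)=(1-t^p)\,I(u^+)+t^p\,I(u)\le0.
\]
So $f_t(u)\in K_+$.

The function $g_t(u)$ is nonnegative, and it is nonzero because $u^+$
and $\varphi$ are. By \eqref{eq:max},
\[
I(g_t(u))\le(1-t)^p\,I(u^+)\le0.
\]
So $g_t(u)\in K_+$.

Finally, $f_1$ is the identity, $f_0=g_0$, and $g_1$ is the constant
map with value $\varphi$. We have $\varphi\in K_+$ because
$I(\varphi)=\lambda_1-a\le0$. Thus $K_+$ is contractible.
\end{proof}

\subsection*{Step 4. The four cases}

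Let $a\ge b$ and $s=a-b$. On $S$ we have $I=J_s-b$, and the map
$u\mapsto u/\|u\|_{L^p}$ retracts $K$ onto $K\cap S$. So $\varphi$ and
$-\varphi$ are joined by a path in $K$ if and only if $J_s\le b$ along
some $\gamma\in\Gamma$. By the definition \eqref{eq:c}, there is such a
path if $b>c(s)$, and there is none if $b<c(s)$. We now combine this
with \eqref{eq:cone}, \eqref{eq:cover} and Lemma~\ref{lem:key}.

\medskip\noindent
(i) Both $K_+$ and $K_-$ are empty. So $K=\emptyset$ and
$C_q(I,0)\cong\delta_{q0}\Z$.

\medskip\noindent
(ii) Here $K_-$ is empty, so $K=K_+$ is contractible and $C_q(I,0)=0$
for all $q$.

\medskip\noindent
(iii) The contractible sets $K_+\ni\varphi$ and $K_-\ni-\varphi$ cover
$K$, and no path in $K$ joins $\varphi$ to $-\varphi$. Hence $K_+$ and
$K_-$ are exactly the path components of $K$. The singular homology of
a space is the direct sum of that of its path components. So $K$ has
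the homology of two points, and $C_q(I,0)\cong\delta_{q1}\Z$.

\medskip\noindent
(iv) Here $a\ge b>c(s)\ge\lambda_1$. Again the contractible sets
$K_\pm\ni\pm\varphi$ cover $K$, and now a path in $K$ joins $\varphi$
to $-\varphi$. So $K$ is nonempty and path-connected, and
$C_0(I,0)=C_1(I,0)=0$. \qed

\section{Complements}\label{sec:more}

\subsection{Isolation of the origin}

The proof did not need the fact, known from \cite{CFG}, that the
interiors of the regions (i)--(iii) do not meet $\Sigma_p$. It recovers
this fact as follows. Let $u\ne0$ be a critical point of $I$. Testing
with $u^+$ and $u^-$ gives $I(u^+)=I(-u^-)=0$. If $u$ changes sign, then
$u\in K_+\cap K_-$, and we have seen that this set is empty in cases
(i)--(iii). If $u$ has one sign, then $a=\lambda_1$ or $b=\lambda_1$,
because $\lambda_1$ is the only eigenvalue with an eigenfunction of one
sign \cite{KL}.

\subsection{The higher critical groups}

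Above $\mathcal C_2$, Theorem~\ref{thm:main} gives only $C_0$ and $C_1$.
The other groups are determined by the overlap of the two pieces.

\begin{proposition}\label{prop:susp}
Let $a,b>\lambda_1$ and $(a,b)\notin\Sigma_p$, and put
\[
D=\Bigl\{u\in X:\int_\Omega|\nabla u^+|^p<a\int_\Omega(u^+)^p,\quad
\int_\Omega|\nabla u^-|^p<b\int_\Omega(u^-)^p\Bigr\}.
\]
Then $C_q(I,0)\cong\rH_{q-2}(D)$ for all $q$. In particular,
$C_2(I,0)$ is free abelian, and it is nonzero exactly when $D$ has more
than one path component.
\end{proposition}

\begin{proof}
Let $N=\{u\in X:I(u)<0\}$ and $N_\pm=\{u\in N:\pm u^\pm\in N\}$. The sets
$N_\pm$ are open. By \eqref{eq:add}, their union is $N$ and their
intersection is $D$. The estimates in the proof of Lemma~\ref{lem:key},
together with $I(\varphi)<0$, show that $f_t$ and $g_t$ map $N_+$ into
itself. So $N_+$ is contractible, and by symmetry so is $N_-$. The
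Mayer--Vietoris sequence gives $\rH_{q-1}(N)\cong\rH_{q-2}(D)$. By
\eqref{eq:cone}, it remains to show that $H_*(K,N)=0$.

The functional $I$ is $C^1$, and $I'\ne0$ on $X\setminus\{0\}$. A
partition of unity gives a continuous map $V:X\setminus\{0\}\to X$ with
$I'(u)V(u)<0$. Let $Q\subset K$ be compact. There is $\varepsilon>0$
such that $I'(u+tV(u))V(u)<0$ for $u\in Q$ and $0\le t\le\varepsilon$.
Hence $u+tV(u)\in N$ for $u\in Q$ and $0<t\le\varepsilon$. So the
inclusion $(Q,Q\cap N)\to(K,N)$ is homotopic, as a map of pairs, to a
map into $N$, and it induces zero in homology. Every singular chain has
compact support, so $H_*(K,N)=0$.
\end{proof}

\subsection{The fractional $p$-Laplacian}

Fix $0<\sigma<1$. In all the definitions of Section~1.1, replace
$\int_\Omega|\nabla u|^p$ by
\[
A(u)=\iint_{\R^n\times\R^n}
\frac{|u(x)-u(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy,
\]
and replace $X$ by
$\{u\in W^{\sigma,p}(\R^n):u=0\text{ a.e.\ outside }\Omega\}$. A
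nonnegative minimizer $\varphi$ exists because $A(|u|)\le A(u)$ and $X$
embeds compactly in $L^p(\Omega)$ (apply \cite[Theorem~7.1]{DPV} on a
ball containing $\Omega$). For the \Fucik{} spectrum in this setting,
and for critical groups when $p=2$, see \cite{PSY}.

\begin{proposition}\label{prop:frac}
Theorem~\ref{thm:main} holds in this setting.
\end{proposition}

\begin{proof}
The map $u\mapsto u^+$ is continuous on $X$, by the bound
$|u^+(x)-u^+(y)|\le|u(x)-u(y)|$ and dominated convergence along
subsequences. Steps 1 and 4 are unchanged. The identities
\eqref{eq:add} and \eqref{eq:lattice} fail, and we replace them as
follows.

First, \eqref{eq:lattice} holds with $\le$, which is all that
\eqref{eq:max} requires. To see this, compare the integrands of $A$ at
$(x,y)$. There is equality if $v-w$ has the same sign at $x$ and $y$.
Otherwise, say $v(x)\ge w(x)$ and $v(y)\le w(y)$. The numbers
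$v(x)-w(y)$ and $w(x)-v(y)$ then lie between $w(x)-w(y)$ and
$v(x)-v(y)$, and the two pairs have the same sum. The inequality
follows from the convexity of $|\cdot|^p$.

Second, redefine
\[
K_+=\{u:u^+-tu^-\in K\ \ \forall t\in[0,1]\},\qquad
K_-=\{u:tu^+-u^-\in K\ \ \forall t\in[0,1]\}.
\]
Then $f_t$ maps $K_+$ into itself, since $f_r\circ f_t=f_{rt}$. The
rest of the proof of Lemma~\ref{lem:key} is unchanged.

It remains to show that every sign-changing $u\in K$ lies in
$K_+\cup K_-$. (For $a=b$, a similar alternative is used in \cite{BP}.)
We claim that
\[
h(\tau)=I\bigl(\tau^{1/p}u^+-(1-\tau)^{1/p}u^-\bigr),
\qquad0\le\tau\le1,
\]
is concave. The terms containing $a$ and $b$ are affine in $\tau$. So
is the integrand of $A$ wherever $u(x)u(y)\ge0$. Where $u(x)u(y)<0$,
let $\alpha$ be the positive one of these two values and $-\beta$ the
negative one. The numerator of the integrand is then
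\[
\bigl(\tau^{1/p}\alpha+(1-\tau)^{1/p}\beta\bigr)^p
=\inf_{0<\theta<1}\Bigl\{\theta^{1-p}\,\tau\,\alpha^p
+(1-\theta)^{1-p}(1-\tau)\,\beta^p\Bigr\},
\]
an infimum of affine functions of $\tau$. This proves the claim.

Thus $\{h>0\}$ is an interval, possibly empty. It omits $1/2$, because
$h(1/2)=I(u)/2\le0$. So $h\le0$ on $[1/2,1]$ or on $[0,1/2]$. By
homogeneity, $u\in K_+$ in the first case and $u\in K_-$ in the second.
\end{proof}

\end{document}
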